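\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\T}{{\bf T}}
\newcommand{\LL}{{\bf L}}
\newcommand{\e}{{\bf e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Est}{E_{\rm st}}
\newcommand{\spin}{{\rm sp}}
\DeclareMathOperator*{\mean}{mean}

\title{On Calabi-Yau Complete Intersections\\ with Discrete Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Batyrev--Borisov duality for Hodge numbers to orbifolds with
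discrete torsion. The orbifold group $G$ may be any finite group of monomial
transformations which permutes the equations of a nondegenerate complete
intersection and preserves its volume form. The discrete torsion may be any
class in $H^2(G,\C^*)$. We construct a mirror group and a mirror class, and
prove the duality for all twisted string-theoretic Hodge numbers in every
dimension and codimension. The mirror exists, in particular, whenever the
ambient toric variety has an equivariant projective crepant orbifold resolution.
\end{abstract}

\section{Introduction}

Dual nef-partitions $\Delta=\Delta_1+\cdots+\Delta_r$ and
$\nabla=\nabla_1+\cdots+\nabla_r$ of $d$-dimensional reflexive polyhedra
define two families of Calabi-Yau complete intersections $V$ and $W$
\cite{borisov}. Mirror symmetry predicts that
\begin{equation}\label{classical}
h^{p,q}_{\rm st}(V)=h^{d-r-p,q}_{\rm st}(W).
\end{equation}
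In \cite{bb1}, Batyrev and Borisov verified this prediction for the
$(0,q)$-Hodge numbers, for $\chi(\Omega^1)$, and for the $(1,q)$-Hodge numbers
of complete intersections in projective space. They proved it for all $p,q$ in
\cite{bb2}. Borisov and Mavlyutov \cite{bm} simplified the proof, and Harder and
Lee \cite{hl} extended the result to Clarke dual pairs of toric
Landau--Ginzburg models.

An orbifold $[V/G]$ has a parameter which is absent from these theorems, its
{\em discrete torsion} $\alpha\in H^2(G,\C^*)$. This class puts a local system
on each twisted sector and changes the Hodge numbers \cite{vw,ruan}. We write
$\Est(V,G,\alpha;u,v)$ for the corresponding string-theoretic $E$-function,
defined in sections 2 and 7. If $\widehat V$ is an equivariant toric crepant
orbifold resolution, it equals $\sum(-1)^{p+q}h^{p,q}u^pv^q$, where $h^{p,q}$
are the Hodge numbers of the $\alpha$-twisted orbifold cohomology of
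$[\widehat V/G]$. Our aim is to find the mirror of the triple $(V,G,\alpha)$.

A {\em monomial transformation} of a torus $\T$ is a group automorphism, called
its linear part, followed by a translation.

\begin{theo}\label{main}
Let $V$ be the Calabi-Yau complete intersection defined by a nondegenerate
system of Laurent polynomials $f_1,\dots,f_r$ with Newton polyhedra
$\Delta_1,\dots,\Delta_r$. Let $G$ be a finite group of monomial transformations
which permutes $f_1,\dots,f_r$ and preserves the volume form of $V$, let
$\Gamma$ be its group of linear parts, and let $\alpha\in H^2(G,\C^*)$.

{\rm (i)} Let $W$ be a nondegenerate complete intersection for the dual
nef-partition whose equations are permuted by $\Gamma$. The construction in
{\rm\ref{exist}} gives a covering $W'\to W$ induced by an isogeny of tori, a
finite group $G'$ of monomial transformations of $W'$, and a class
$\alpha'\in H^2(G',\C^*)$ such that
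\begin{equation}\label{duality}
\Est(V,G,\alpha;u,v)=(-u)^{d-r}\Est(W',G',\alpha';u^{-1},v).
\end{equation}
Both $E$-functions are polynomials.

{\rm (ii)} Such a $W$ exists if $G\subset\T$ and, more generally, if
${\bf P}_\Delta$ has a $G$-equivariant projective simplicial crepant toric
partial desingularization.
\end{theo}

Discrepancies on $W'$ are computed from the pullback of the volume form of $W$.
If $G=(G\cap\T)\rtimes\Gamma$, then $W'$ is itself the Calabi-Yau complete
intersection of a nef-partition. For $G=1$ we recover (\ref{classical}). In
general $G'$ is not isomorphic to $G$, and $\alpha'$ can be nontrivial when
$\alpha$ is trivial (Example \ref{tetra}). The condition that $G$ permutes the
polynomials cannot be omitted (Remark \ref{rigid}). We do not treat non-monomial
groups or degenerate $V$.

The closest earlier results known to me are the following. Kreuzer and Skarke
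\cite{ks} constructed mirrors of abelian orbifolds with discrete torsion for
conformal field theories whose mirror is obtained by orbifolding. Stapledon
\cite{stapledon} proved an equivariant form of (\ref{classical}) for
hypersurfaces with a linear action of $\Gamma$. It concerns the untwisted sector,
without discrete torsion. He conjectured a duality including the twisted sectors
and checked it for subgroups of $A_5$ acting on the quintic. Ebeling and
Gusein-Zade \cite{eg} found a parity condition for non-abelian duality of
invertible polynomials; a sign of this kind enters our $\alpha'$ as the spin
cocycle, which Dijkgraaf \cite{dijkgraaf} used as discrete torsion for symmetric
products. Twisted $E$-functions were used as a mirror test for Hitchin systems by
Hausel and Thaddeus \cite{ht}. The definition of $(G',\alpha')$ is modelled on
topological $T$-duality \cite{bs,baraglia}.

Section 2 fixes the notation. In section 3 we construct $(G',\alpha')$ and prove
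a reciprocity law for certain character sums; this is the main new step.
Section 4 makes the computation of \cite{bb2} equivariant. In section 5 we express
$\Est$ through the character sums, by a toric version of Batyrev's proof of the
McKay correspondence \cite{batyrev}. Section 6 proves the duality for dual cones,
and section 7 deduces Theorem \ref{main}. Section 8 contains examples.

\section{Basic notations and definitions}

We put $\LL=uv$ and $\e(z)=\exp(2\pi iz)$. Infinite sums are taken in
$\C[u^{\pm1}]((v^{-1}))$. For an automorphism $h$ of finite order of a variety
$X$, let
\[E_h(X)=\sum_{k,p,q}(-1)^k\,{\rm tr}\bigl(h^*\mid {\rm Gr}_F^p{\rm Gr}^W_{p+q}
H^k_c(X,\C)\bigr)u^pv^q.\]
This is additive for stratifications preserved by $h$, and strata moved by $h$
contribute zero. Passing to an equivariant bundle of affine $k$-spaces multiplies
$E_h$ by $\LL^k$. Passing to an equivariant principal bundle under a torus
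multiplies it by $\det(\LL-\delta)$, where $\delta$ is the action on the Lie
algebra of the torus. For an invariant function $f$ we put
\[E_h(X,f)=E_h(f^{-1}(0))-E_h(f^{-1}(1)).\]

All $2$-cocycles are normalized and have values in $\C^*$. For a cocycle $\alpha$
and commuting elements $g,h$ we put $\varepsilon(g,h)=\alpha(g,h)/\alpha(h,g)$.

Let $\cal X$ be the quotient of a smooth Deligne--Mumford stack by a finite group
$G$. A cocycle $\alpha$ of $G$ defines a local system of finite order on the
inertia stack of $\cal X$ \cite{ruan}. For a locally closed part $F$ of the inertia
stack, $E(F,\alpha)$ denotes the $E$-polynomial of compactly supported cohomology
with these coefficients. Our sign convention is that if $F=[X/H]$, where $g$ fixes
$X$ and $H$ centralizes $g$, then
\[E(F,\alpha)=\frac1{|H|}\sum_{h\in H}\varepsilon(g,h)E_h(X).\]

Suppose that $\cal X$ has a volume form with normal crossing divisor
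$\sum(a_j-1)D_j$, $a_j\ge1$, and that the stabilizer of each point preserves every
branch through it with $a_j\ne1$. Cut the inertia stack into connected pieces $F$
lying over the strata of this divisor. Take a point $(x,g)$ of $F$ and write the
eigenvalues of $g$ on the tangent space as $\e(\vartheta)$, $0\le\vartheta<1$. The
sum of these $\vartheta$ is ${\rm age}(g)$. Let $\vartheta_j$ be the one belonging
to the normal line of $D_j$.

\begin{dfn}\label{defE}{\rm We set
\[{\rm wt}(F)=\LL^{{\rm age}(g)}\prod_{x\in D_j,\ a_j\neq1}
\LL^{(a_j-1)\vartheta_j}\frac{\LL-1}{\LL^{a_j}-1},\qquad
\Est({\cal X},\alpha)=\sum_F{\rm wt}(F)E(F,\alpha).\]
For a function $f$ on $\cal X$, we define $\Est({\cal X},\alpha,f)$ by replacing
$E(F,\alpha)$ with $E(F\cap f^{-1}(0),\alpha)-E(F\cap f^{-1}(1),\alpha)$.}
\end{dfn}

This is the orbifold $E$-function of \cite{batyrev} with discrete torsion inserted.
If $\cal X$ is projective and the volume form has no zeros, its coefficients are,
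up to the signs $(-1)^{p+q}$, the twisted orbifold Hodge numbers.

In sections 2--6, $M_\Q$ and $N_\Q$ are dual rational vector spaces of dimension
$D$. We fix dual $D$-dimensional rational polyhedral cones $K\subset M_\R$ and
$C\subset N_\R$, and rational interior points $m_0\in K$, $n_0\in C$. We put
\[\deg m=\la m,n_0\ra,\qquad\deg n=\la m_0,n\ra,\qquad r=\la m_0,n_0\ra.\]
We also fix a finite group $\Gamma\subset SL(N_\Q)$ preserving $C$, $m_0$ and $n_0$.
The dual of a lattice $\Lambda$ is denoted by $\Lambda^*$, and the dual of a face
$\theta$ by $\theta^*$.

A {\em space group} in $N_\Q$ is a subgroup $\Pi\subset N_\Q\rtimes\Gamma$ which
maps onto $\Gamma$ and for which $\Lambda=\Pi\cap N_\Q$ is a lattice of rank $D$.
An element $\pi=(t,\gamma)$ acts on $N_\C$ by $x\mapsto\gamma x+t$. We write
$t=t(\pi)$ and call $\pi$ a lift of $\gamma$.

\begin{dfn}\label{model}{\rm A {\em model on $C$} is a collection
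${\cal M}=(\Pi,N,\alpha,f)$, where

(i) $\Pi$ is a space group in $N_\Q$ with $\deg t(\pi)\in\Z$ for all $\pi\in\Pi$;

(ii) $N\subset\Lambda$ is a $\Gamma$-stable sublattice of finite index containing
$n_0$;

(iii) $\alpha$ is a cocycle of $G=\Pi/N$, also regarded as a cocycle of $\Pi$;

(iv) $f(x)=\sum f_m\e(\la m,x\ra)$ is a $\Pi$-invariant finite sum over points
$m\in K$ of degree $1$, and $f$ is {\em nondegenerate}: for every nonzero face
$\theta$ of $K$, the sum $f_\theta$ of the terms with $m\in\theta$ has no critical
point on $N_\C$.

\noindent Models on $K$ are defined by exchanging the roles of the two spaces.}
\end{dfn}

Let $\Sigma$ be a $\Gamma$-invariant simplicial subdivision of $C$, with primitive
generators $n_j\in N$ $(j\geq1)$ of degrees $a_j$. We call it {\em admissible} if
every element of $\Gamma$ preserving a cone fixes those generators of the cone for
which $a_j\ne1$. The barycentric subdivision is admissible. Let $\cal Y$ be the
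quotient by $G$ of the smooth toric stack of $(N,\Sigma)$. The invariant form
$\e(\la m_0,x\ra)dx_1\wedge\cdots\wedge dx_D$ has divisor $\sum(a_j-1)D_j$, and $f$
is regular on $\cal Y$. We put
\[\Est({\cal M};u,v)=\LL^{-r}\Est({\cal Y},\alpha,f).\]
Theorem \ref{formula} will show that this does not depend on $\Sigma$.

\section{Duality for space groups}

An invariant metric embeds $\Gamma$ in $SO(N_\R)$. Let $\spin$ be a cocycle of
$\Gamma$ with values $\pm1$ defining the pullback of the spin group.

\begin{prop}\label{spin}
If $\gamma,\delta\in\Gamma$ commute, then
$\spin(\delta,\gamma)/\spin(\gamma,\delta)=\det(\delta\mid N_\R^\gamma)$.
\end{prop}

\begin{proof}
The left side is the commutator of lifts to the spin group. Both sides extend to
locally constant characters of the centralizer of $\gamma$ in $SO(N_\R)$. This
centralizer has at most two components. The second, if present, contains the
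product of the reflections in unit vectors $a,b$ with $\gamma a=a$ and
$\gamma b=-b$. This product lifts to $ab$ in the Clifford algebra, and a lift of
$\gamma$ conjugates $ab$ to $-ab$. So both sides equal $-1$ there.
\end{proof}

On the group $(N_\Q\oplus M_\Q)\rtimes\Gamma$ we have the cocycle
\[\wp\bigl((t,s,\gamma),(t',s',\gamma')\bigr)=\e(\la s,\gamma t'\ra).\]
If $\Pi$ and $\Pi'$ are space groups in $N_\Q$ and $M_\Q$, with lattices $\Lambda$
and $\Lambda'$, then $\Pi\times_\Gamma\Pi'$ is a subgroup of this group.

\begin{dfn}\label{dual}{\rm Let $\alpha$, $\alpha'$ be cocycles of finite quotients
of $\Pi$, $\Pi'$. We call $(\Pi,\alpha)$ and $(\Pi',\alpha')$ {\em dual} if
$(\Lambda')^*\subset\Lambda$ and $\Pi\times_\Gamma\Pi'$ has a finite-dimensional
projective representation $U$ with
\[U_aU_b=\bigl(\alpha\cdot(\alpha')^{-1}\cdot\wp\cdot\spin\bigr)(a,b)\,U_{ab}\]
whose restrictions to $\Lambda$ and to $\Lambda'$ are both irreducible.}
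\end{dfn}

This relation is symmetric. Indeed, exchanging the two spaces replaces $\wp$ by
$\e(\la\gamma s',t\ra)$. The product of these two cocycles is the coboundary of
$\e(-\la s,t\ra)$, so a rescaling of the contragredient of $U$ serves for the
opposite order. Note also that
\begin{equation}\label{heis}
U_\mu U_\nu=\e(\la\mu,\nu\ra)U_\nu U_\mu\qquad(\mu\in\Lambda',\ \nu\in\Lambda).
\end{equation}
Hence $U_\nu$ is a scalar for $\nu\in(\Lambda')^*$.

\begin{prop}\label{exist}
Let $\Pi$ be a space group, $N\subset\Lambda$ a $\Gamma$-stable sublattice of finite
index, $M=N^*$, and $\alpha$ a cocycle of $\Pi/N$. Let $N'$ be the lattice generated
by all $t(\pi)$, and $M'=(N')^*$. Then there are a space group $\Pi'$ with
$M'\subset\Pi'\subset M\rtimes\Gamma$ and a cocycle $\alpha'$ of $G'=\Pi'/M'$ such
that $(\Pi',\alpha')$ is dual to $(\Pi,\alpha)$.
\end{prop}

\begin{proof}
The lattice $N'$ is $\Gamma$-stable, since $\gamma t(\rho)=t(\pi\rho)-t(\pi)$ for a
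lift $\pi$ of $\gamma$. Choose an irreducible projective representation $U$ of the
finite abelian group $\Lambda/N$ with cocycle $\alpha$. Let $R/N$ be the radical of
$\varepsilon$ on this group. Recall that all such representations are twists of
$U$ by characters, and that a twist is isomorphic to $U$ exactly when the character
is trivial on $R$.

Form the central extension of $\Pi\times_\Gamma(M\rtimes\Gamma)$ with cocycle
$\alpha\wp$. The preimage of $\Lambda$ is normal, with quotient $M\rtimes\Gamma$.
So $M\rtimes\Gamma$ acts by conjugation on the isomorphism classes of the above
representations. The subgroup $M$ acts through twists by all characters of
$\Lambda/N$, hence transitively, with stabilizer $R^*$. Define $\Pi'$ to be the
stabilizer of the class of $U$. It is a space group with $\Lambda'=R^*$, and
$M'\subset\Lambda^*\subset\Lambda'$.

By Clifford theory \cite[Theorem 11.2]{isaacs}, $U$ extends to a projective
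representation of $\Pi\times_\Gamma\Pi'$ with cocycle $\alpha\wp\beta$, where
$\beta$ comes from $\Pi'$. The cocycle $\alpha\wp$ descends to the finite quotient
by $N\oplus M'$. We make the extension in that quotient, so that $\beta$ is a
cocycle of $G'$. Put $\alpha'=\beta^{-1}\spin$.

For each $\nu\in\Lambda$ there is $\mu\in R^*$ with
$\e(\la\mu,\cdot\ra)=\varepsilon(\cdot,\nu)$ on $\Lambda$. By (\ref{heis}) and
Schur's lemma, $U_\nu U_\mu$ is a scalar. So $U$ is irreducible on $\Lambda'$ too.
\end{proof}

Let ${\rm pr}_\gamma$ be the projection to the fixed space of $\gamma$ along the
image of $1-\gamma$. For a lift $\pi$ of $\gamma$ put
$n(\pi)={\rm pr}_\gamma t(\pi)$. Denote by $S(\gamma,n)$ the set of lifts of
$\gamma$ with $n(\pi)=n$. It is empty or a torsor under
$\Lambda\cap(1-\gamma)N_\Q$. Conjugation by $\nu\in\Lambda$ translates it by
$(1-\gamma)\nu$, so it consists of finitely many $\Lambda$-conjugacy classes. The
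mean of a periodic function on a torsor under a lattice is its average over a period.

\begin{dfn}\label{w}{\rm Let $\gamma,\delta\in\Gamma$ commute, and let $m\in M_\Q$
and $n\in N_\Q$ be fixed by both. We put
\[w(\gamma,\delta;m,n)=\sum_{\pi\in S(\gamma,n)/\Lambda}\ \mean_\rho\
\varepsilon(\rho,\pi)\,\e(-\la m,t(\rho)\ra).\]
Here $\rho$ runs over the lifts of $\delta$ commuting with $\pi$. They form a
torsor under $\Lambda^\gamma$, or else there are none and the mean is zero. For
$(\Pi',\alpha')$ we define $S'(\gamma,m)$ and $w'(\gamma,\delta;n,m)$ in the same
way.}
\end{dfn}

\begin{theo}\label{recip}
If $(\Pi,\alpha)$ and $(\Pi',\alpha')$ are dual, then
\[w'(\gamma,\delta;n,m)=\det(\delta\mid N_\R^\gamma)\,w(\gamma,\delta;m,n).\]
\end{theo}

\begin{proof}
Replace $\alpha'$ by $\alpha'\spin$. Then $U$ has cocycle
$\alpha(\alpha')^{-1}\wp$, and by \ref{spin} we have to show that $w'=w$. Write
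$S=S(\gamma,n)$ and $S'=S'(\gamma,m)$. Let $\Gamma_0$ consist of the elements of
$\Gamma$ which commute with $\gamma$ and fix $m$ and $n$.

{\bf Step 1: $w$ is a character.} In the twisted group algebra of $(\Pi,\alpha)$
write $[\rho][\pi][\rho]^{-1}=c(\rho,\pi)[\rho\pi\rho^{-1}]$. The preimage of
$\Gamma_0$ in $\Pi$ acts on functions $\phi:S\to\C$ by
\[(\rho\phi)(\rho\pi\rho^{-1})=c(\rho,\pi)\,\e(-\la m,t(\rho)\ra)\,\phi(\pi).\]
The $\Lambda$-invariant functions form a representation $\cal H$ of $\Gamma_0$. The
$\Lambda$-class of $\pi$ contributes a line to $\cal H$ if the character
$\varepsilon(\cdot,\pi)\e(-\la m,\cdot\ra)$ of $\Lambda^\gamma$ is trivial, and
nothing otherwise. This class is preserved by $\delta$ exactly when some lift of
$\delta$ commutes with $\pi$. Therefore $w={\rm tr}(\delta\mid{\cal H})$. Define
$c'$ and ${\cal H}'$ similarly. It suffices to construct an equivariant injection
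${\cal H}\to{\cal H}'$, since by symmetry there is then one in the other direction.

{\bf Step 2: an equivariant map.} For $\xi\in S'$ write $t(\xi)=m+(1-\gamma)y_\xi$
with $y_\xi\in(1-\gamma)M_\Q$. Define a function on $S\times S'$ by
\[k(\pi,\xi)=\e(\la y_\xi,t(\pi)\ra)\,{\rm tr}\,U_{(\pi,\xi)}.\]
We claim that, for every $b=(\rho,\zeta)\in\Pi\times_\Gamma\Pi'$ lying over an
element $\delta\in\Gamma_0$,
\begin{equation}\label{cov}
c(\rho,\pi)\e(-\la m,t(\rho)\ra)\,k(\rho\pi\rho^{-1},\zeta\xi\zeta^{-1})
=c'(\zeta,\xi)\e(-\la t(\zeta),n\ra)\,k(\pi,\xi).
\end{equation}
Let $p_a$ be the basis of the $\wp$-twisted group algebra of
$(N_\Q\oplus M_\Q)\rtimes\Gamma$. Thus $p_{(t,s,\gamma)}=p_tp_sp_\gamma$ and
$p_sp_t=\e(\la s,t\ra)p_tp_s$. Put $a=(\pi,\xi)$ and $a_0=(n,m,\gamma)$. There is a
unique translation $z=(x,y_\xi)$ in the image of $1-\gamma$ with $a=za_0z^{-1}$, and
\[\tilde p_a:=p_zp_{a_0}p_z^{-1}=\e(-\la t(\xi),\gamma x\ra)p_a
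=\e(\la y_\xi,t(\pi)\ra)p_a.\]
We have $bz=z'b_0$, where $z'$ is again a translation in the image of $1-\gamma$ and
$b_0=({\rm pr}_\gamma t(\rho),{\rm pr}_\gamma t(\zeta),\delta)$ commutes with $a_0$.
Hence
\[p_b\tilde p_ap_b^{-1}=\frac{\wp(b_0,a_0)}{\wp(a_0,b_0)}\,\tilde p_{bab^{-1}}
=\e\bigl(\la t(\zeta),n\ra-\la m,t(\rho)\ra\bigr)\,\tilde p_{bab^{-1}}.\]
Under conjugation by $U_b$, the operators $\e(\la y_\xi,t(\pi)\ra)U_a$ satisfy the
same relation with the additional factor $c(\rho,\pi)/c'(\zeta,\xi)$. Taking traces
gives (\ref{cov}).

Let $\phi\in{\cal H}$. By (\ref{cov}) with $\zeta=1$, the function
$\phi(\pi)k(\pi,\xi)$ is constant on $\Lambda$-classes, so we may put
\[\widehat\phi(\xi)=\mean_{\pi\in S}\ \phi(\pi)k(\pi,\xi).\]
By (\ref{cov}) with $\rho=1$ we have $\widehat\phi\in{\cal H}'$. The general case of
(\ref{cov}) shows that $\phi\mapsto\widehat\phi$ is equivariant.

{\bf Step 3: injectivity.} Let $\phi\ne0$. Choose any lift $\xi\in\Pi'$ of $\gamma$,
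not necessarily in $S'$, and put $\Phi_\xi(\pi)=\phi(\pi)U_{(\pi,\xi)}$. For
$\nu\in\Lambda$ the invariance of $\phi$ gives
\[U_\nu\Phi_\xi(\pi)U_\nu^{-1}
=\e(\la m-t(\xi),\gamma\nu\ra)\,\Phi_\xi(\nu\pi\nu^{-1}).\]
On a sublattice of finite index, $U_\nu$ is a scalar and the phase is $1$. So
$\Phi_\xi$ is a nonzero periodic function on $S$, and it has a nonzero Fourier
coefficient
\[P_\xi=\mean_{\pi\in S}\ \e(\la y,t(\pi)\ra)\Phi_\xi(\pi),\qquad
y\in(1-\gamma)M_\Q.\]
The preceding relation becomes
\begin{equation}\label{schur}
U_\nu P_\xi U_\nu^{-1}=\e(\la\mu,\gamma\nu\ra)P_\xi,\qquad
\mu=m+(1-\gamma)y-t(\xi).
\end{equation}
Taking $\nu\in(\Lambda')^*$, we find that $\mu\in\Lambda'$. Now keep $y$ and replace
$\xi$ by $\mu\xi$. This multiplies all $U_{(\pi,\xi)}$ on the right by the same
nonzero multiple of $U_{\gamma^{-1}\mu}$, so $P_\xi$ remains nonzero. For the new
$\xi$ we have $\xi\in S'$, $y_\xi=y$, and $\mu=0$ in (\ref{schur}). By Schur's lemma
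$P_\xi$ is a nonzero scalar. Thus $\widehat\phi(\xi)={\rm tr}\,P_\xi\ne0$.
\end{proof}

\section{Affine hypersurfaces with an automorphism}

Fix commuting elements $\gamma,\delta\in\Gamma$ and put $D_\gamma=\dim N_\R^\gamma$.
The fixed cones $K^\gamma$ and $C^\gamma$ are dual cones of dimension $D_\gamma$.
In the formulas of this section, all faces are $\delta$-stable faces of these cones.
For a $\delta$-stable cone $\theta$ put
\[|\theta|=\dim\theta^\delta,\qquad
\chi_\theta(x)=\det(x-\delta\mid{\rm span}\,\theta).\]
Since $\delta$ is real and of finite order,
\begin{equation}\label{sign}
x^{\dim\theta}\chi_\theta(x^{-1})=\det(1-x\delta\mid{\rm span}\,\theta)
=(-1)^{|\theta|}\chi_\theta(x).
\end{equation}

We use triangular matrices of polynomials $F_{\eta\theta}(x)$, indexed by faces
$\eta\subset\theta$ of $K^\gamma$, with the involution
$\bar F_{\eta\theta}(x)=x^{\dim\theta-\dim\eta}F_{\eta\theta}(x^{-1})$. Let
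$\kappa_{\eta\theta}=\chi_\theta/\chi_\eta$, and let $J$ be the diagonal matrix with
entries $(-1)^{|\theta|}$. By (\ref{sign}), $\bar\kappa=J\kappa J$. The map
$\theta\mapsto\theta^\delta$ identifies our poset with the poset of all faces of
$(K^\gamma)^\delta$, so Euler's relation gives $\bar\kappa\kappa=1$. By the basic
theorem on Kazhdan--Lusztig--Stanley polynomials \cite[Theorem 2.2]{proudfoot},
this identity implies that there is a unique $Q$ with
\[\bar Q=\kappa Q,\qquad Q_{\theta\theta}=1,\qquad
\deg Q_{\eta\theta}<\tfrac12(\dim\theta-\dim\eta)\quad(\eta\neq\theta).\]
We use the same notation for $C^\gamma$. The matrix $F=JQ^{-1}J$ obeys the same
degree bounds and satisfies $\bar F=F\kappa$. As
$\kappa_{\theta^*\eta^*}=\kappa_{\eta\theta}$, uniqueness for $C^\gamma$ gives
\begin{equation}\label{inverse}
(Q^{-1})_{\eta\theta}=(-1)^{|\eta^*|+|\theta^*|}Q_{\theta^*\eta^*}.
\end{equation}

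\begin{dfn}{\rm Let $\eta$ be a face of $K^\gamma$ or $C^\gamma$, let
$m\in\eta^\delta$ have integral degree, and let $\zeta$ be the smallest face
containing $m$. We put
\[\Psi_\eta(m;x)=x^{\deg m}\chi_\zeta(x)\bar Q_{\zeta\eta}(x).\]}
\end{dfn}

\begin{prop}\label{hyp}
Let $T$ be a torus whose character lattice $M_1$ has full rank in $M_\Q^\gamma$ and
consists of points of integral degree. Let $n\in(C^\gamma)^\delta$ have integral
degree, and put $\theta=K^\gamma\cap n^\perp$. Let $f$ be a Laurent polynomial on $T$
of degree $1$, supported in $\theta$ and nondegenerate for all nonzero faces of
$\theta$, $\delta$-stable or not. Let $h$ be a monomial transformation of finite
order, with linear part $\delta$, which preserves $f$. For $m\in M_1^\delta$ write
$h^*X^m=\omega(m)X^m$. Then
\[\LL^{-\deg n}E_h(T,f)=v^{D_\gamma}\sum_{\eta\subset\theta}(-1)^{|\eta^*|}
u^{\dim\eta^*}\Psi_{\eta^*}\Bigl(n;\frac1{uv}\Bigr)
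\sum_{m\in\eta\cap M_1^\delta}\omega(m)^{-1}\Psi_\eta\Bigl(m;\frac uv\Bigr).\]
\end{prop}

\begin{proof}
For $\eta\subset\theta$ let $T_\eta$ be the quotient torus with character lattice
$M_1\cap{\rm span}\,\eta$, and put $A_\eta=E_h(T_\eta,f_\eta)$. Then $A_0=1$. For
$\eta\ne0$, the grading defines a subgroup $\C^*\subset T_\eta$, and $f_\eta$ defines
a nondegenerate hypersurface $Z$ in $O=T_\eta/\C^*$. The fibre $f_\eta^{-1}(0)$ is a
$\C^*$-bundle over $Z$, and $f_\eta^{-1}(1)\cong O\setminus Z$. Hence
\[A_\eta=\LL E_h(Z)-E_h(O).\]
Choose a smooth projective $h$-equivariant toric compactification $P$ of $O$ whose
fan refines the normal fan of the Newton polyhedron (see \cite{chs}). Let $\partial$
be its boundary. The closure $\bar Z$ is transversal to all orbits. We establish
three properties of the row vector $A$.

(a) {\em The total degree of $A_\eta$ in $u,v$ is at most $\dim\eta$.} By the
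Lefschetz theorem of \cite[\S3]{dk}, the Gysin map $H^i_c(Z)(-1)\to H_c^{i+2}(O)$ is
an isomorphism for $i>\dim\eta-2$. It commutes with $h^*$, and the remaining groups
have weights at most $\dim\eta$.

(b) {\em Let $\bar A_\eta$ be $\LL^{\dim\eta}A_\eta(u^{-1},v^{-1})$ with complex
conjugate coefficients. Then $\bar A=A\bar\kappa(\LL)$.} Let $E_h^{\rm ord}$ be the
analogue of $E_h$ for ordinary cohomology. By Poincar\'e duality,
\[\bar A_\eta=\bigl(\LL E_h^{\rm ord}(Z)-E_h^{\rm ord}(O)\bigr)
+(1-\LL)E_h^{\rm ord}(O).\]
The last term is $\det(1-\LL\delta\mid{\rm span}\,\eta)=A_0\bar\kappa_{0\eta}(\LL)$.
We compute the first term from the direct images of the constant sheaves on $\bar Z$
and $P$. Along the orbit $O_\sigma$ their cohomology sheaves are constant, with
fibres $\bigwedge^i(\Q^{\dim\sigma})(-i)$. So a $\delta$-stable cone $\sigma$
contributes
\[\bigl(\LL E_h(\bar Z\cap O_\sigma)-E_h(O_\sigma)\bigr)
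\det(1-\LL\delta\mid{\rm span}\,\sigma).\]
Suppose that the relative interior of $\sigma$ lies in that of the normal cone of the
nonzero face $\zeta\subset\eta$. The pair $(O_\sigma,\bar Z\cap O_\sigma)$ is a torus
bundle over the pair $(O,Z)$ belonging to $\zeta$, so the first factor is
$A_\zeta\kappa_{\zeta\eta}(\LL)/\chi_\sigma(\LL)$. By (\ref{sign}) the contribution is
$(-1)^{|\sigma|}A_\zeta\kappa_{\zeta\eta}(\LL)$. For fixed $\zeta$, the relative
interiors of the cones $\sigma^\delta$ partition an open cone of dimension
$|\eta|-|\zeta|$. Hence these contributions add up to
$A_\zeta\bar\kappa_{\zeta\eta}(\LL)$.

(c) {\em One has
$A_\eta(u,1)=\chi_\eta(u)\sum_{m\in\eta\cap M_1^\delta}\omega(m)^{-1}u^{\deg m}$.}
We use
${\rm Gr}_F^pH_c^{p+q}(Z)=H^q(\bar Z,\Omega^p_{\bar Z}(\log\partial)(-\partial))$
and the same formula for $O$. The bundle $\Omega^1_P(\log\partial)$ is trivial, and its
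fibre is the degree zero part of the complex span of $\eta$. Let $\ell$ be the class
of ${\cal O}(-\bar Z)$ in equivariant $K$-theory, and let ${\rm Tr}$ denote the
alternating trace of $h^*$ on coherent cohomology. The conormal sequence gives
\begin{align*}
A_\eta(u,1)&=\frac{\det(1-u\delta\mid{\rm span}\,\eta)}{1-u}\,
{\rm Tr}\left({\cal O}(-\partial)\Bigl(\frac{u(1-\ell)}{1-u\ell}-1\Bigr)\right)\\
&=-\det(1-u\delta\mid{\rm span}\,\eta)\sum_{k\ge0}u^k\,
{\rm Tr}\,{\cal O}(-\partial-k\bar Z).
\end{align*}
Since $\bar Z$ is nef, ${\cal O}(-\partial-k\bar Z)$ has cohomology only in degree
$\dim\eta-1$. The Serre dual space has the basis $X^mf_\eta^{-k}\Omega$, where
$m\in\eta\cap M_1$ has degree $k$ and $\Omega$ is a translation invariant volume form
on $O$. So the trace equals
$(-1)^{\dim\eta-1}\det(\delta\mid{\rm span}\,\eta)\sum\omega(m)^{-1}$, the sum being
over those of these $m$ which are fixed by $\delta$. Now (c) follows from
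(\ref{sign}), because
$(-1)^{\dim\eta}\det(\delta\mid{\rm span}\,\eta)=(-1)^{|\eta|}$.

Put $B=AQ(\LL)$. By (a), $B_\eta$ has total degree at most $\dim\eta$. By (b),
$\bar B=A\bar\kappa\kappa Q=B$. Therefore $B_\eta$ is homogeneous of degree
$\dim\eta$, and it is determined by its value at $v=1$. By (c) and $\kappa Q=\bar Q$,
\[B_\eta=v^{\dim\eta}\sum_{m\in\eta\cap M_1^\delta}\omega(m)^{-1}\Psi_\eta(m;u/v).\]
Finally, $T\to T_\theta$ is a torus bundle, so
\[E_h(T,f)=\chi_{\theta^*}(\LL)A_\theta
=\chi_{\theta^*}(\LL)\sum_{\eta\subset\theta}B_\eta\,(Q^{-1})_{\eta\theta}(\LL).\]
The smallest face containing $n$ is $\theta^*$. Thus (\ref{sign}) and
(\ref{inverse}) give
\[\LL^{-\deg n}\chi_{\theta^*}(\LL)(Q^{-1})_{\eta\theta}(\LL)
=(-1)^{|\eta^*|}\LL^{\dim\eta^*}\Psi_{\eta^*}(n;\LL^{-1}).\]
As $\dim\eta+\dim\eta^*=D_\gamma$, the formula follows.
\end{proof}

\section{$\Est$ for models}

Let ${\cal M}=(\Pi,N,\alpha,f)$ be a model on $C$. Let $\pi$ be a lift of $\gamma$
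such that $n=n(\pi)\in C$, and let $Z(\pi)$ be its centralizer in $\Pi$. The finite
group $H_\pi=Z(\pi)/N^\gamma$ acts on
\[T_\pi=\{x\in N_\C\mid\pi x=x+n\}/N^\gamma.\]
The projection ${\rm pr}_\gamma$ identifies $T_\pi$ with the torus
$N_\C^\gamma/N^\gamma$. We denote by $f_\pi$ the restriction of $f_{K\cap n^\perp}$ to
$T_\pi$.

\begin{prop}\label{loops}
For every admissible $\Sigma$,
\[\Est({\cal Y},\alpha,f)=\sum_{[\pi]}\LL^{(D-D_\gamma)/2-\deg n(\pi)}\,
\frac1{|H_\pi|}\sum_{\rho\in H_\pi}\varepsilon(\rho,\pi)E_\rho(T_\pi,f_\pi),\]
where $[\pi]$ runs over the conjugacy classes in $\Pi$ with $n(\pi)\in C$.
\end{prop}

\begin{proof}
Take one cone $\sigma$ from each $\Gamma$-orbit in $\Sigma$. Let $\Pi_\sigma$ be the
preimage in $\Pi$ of its stabilizer, and $L_\sigma\subset N$ the lattice spanned by
its generators $n_j$. Choose a complement $Y$ to $\C\sigma$ in $N_\C$ which is
preserved by the stabilizer. Then $N_\C/L_\sigma=(\C^*)^{\dim\sigma}\times Y$. Near
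the stratum of $\sigma$, the stack $\cal Y$ is the quotient of
$\C^{\dim\sigma}\times Y$ by $\Pi_\sigma/L_\sigma$. The pieces of the inertia stack
over this stratum correspond to the conjugacy classes of elements
$g\in\Pi_\sigma/L_\sigma$ with $Y^g\ne\emptyset$. The piece $F$ of an element $g$ with
linear part $\gamma^{-1}$ contributes
\begin{equation}\label{piece}
{\rm wt}(F)\,\frac1{|H|}\sum_{h\in H}\varepsilon(g,h)
E_h(Y^g/N^\gamma,f_{K\cap\sigma^\perp}),
\end{equation}
where $H$ is the centralizer of $g$ modulo the image of $N^\gamma$.

Let $\pi\in\Pi_\sigma$ represent $g^{-1}$. The condition $Y^g\ne\emptyset$ means that
$n(\pi)\in{\rm span}\,\sigma$. In that case $n(\pi)=\sum_c\lambda_cn_c$, where $c$ runs
over the cycles of $\gamma$ on the generators of $\sigma$ and $n_c$ is the average of
the cycle. Changing $\pi$ by $L_\sigma$ changes the $\lambda_c$ by arbitrary integers.
Let $\lambda_c^0\in(0,1]$ be their representatives modulo $\Z$, and let $I$ be the set
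of values of $n(\pi)$ with all $\lambda_c>0$.

Since $L_\sigma$ is a permutation lattice, two representatives have the same $n(\pi)$
exactly when they are conjugate under $L_\sigma$. Consequently the conjugacy classes
in $\Pi$ which contain an element with $n(\pi)$ in the relative interior of $\sigma$
correspond to pairs consisting of a class $[g]$ and an $H$-orbit in $I$. Moreover,
$H_\pi$ is the stabilizer of $n(\pi)$ in $H$. The map $T_\pi\to Y^g/N^\gamma$ is a
principal bundle under a torus with Lie algebra $(\C\sigma)^\gamma$, and
$\varepsilon(h,\pi)=\varepsilon(g,h)$. So the terms of the asserted sum which belong
to $[g]$ add up to (\ref{piece}), provided that for every $h\in H$, with linear part
$\delta$,
\begin{equation}\label{weight}
\LL^{(D-D_\gamma)/2}\det\bigl(\LL-\delta\mid(\C\sigma)^\gamma\bigr)
\sum_{n\in I^\delta}\LL^{-\deg n}={\rm wt}(F).
\end{equation}

On the coordinates of a cycle $c$ of length $l$, the eigenvalues of $g$ are the
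$l$-th roots of $\e(1-\lambda_c^0)$. They contribute $1-\lambda_c^0+(l-1)/2$ to the
age. The representation of $\gamma$ on $Y$ is real, so its age is half the codimension
of its fixed space. Thus
\[{\rm age}(g)=(D-D_\gamma)/2+\sum_c(1-\lambda^0_c).\]
On the left of (\ref{weight}), a $\delta$-orbit of $k$ cycles with generators of
degree $a$ gives the factor
\[(\LL^k-1)\sum_{i\ge0}\LL^{-ka(\lambda_c^0+i)}
=\LL^{ka(1-\lambda_c^0)}\frac{\LL^k-1}{\LL^{ka}-1}.\]
For $a=1$ this is $\LL^{k(1-\lambda_c^0)}$. For $a\ne1$, admissibility gives $k=l=1$,
and $1-\lambda_c^0$ is the number $\vartheta_j$ of \ref{defE}. This proves
(\ref{weight}).
\end{proof}

\begin{theo}\label{formula}
One has
\begin{align*}
\Est({\cal M};u,v)=\frac1{|\Gamma|}\sum_{\gamma\delta=\delta\gamma}
&(uv)^{(D-D_\gamma)/2-r}\,v^{D_\gamma}\sum_\eta(-1)^{|\eta^*|}u^{\dim\eta^*}\\
&\times\sum_{m,n}w(\gamma,\delta;m,n)\,\Psi_\eta\Bigl(m;\frac uv\Bigr)
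\Psi_{\eta^*}\Bigl(n;\frac1{uv}\Bigr).
\end{align*}
Here $\eta$ runs over the $\delta$-stable faces of $K^\gamma$, and $m$, $n$ run over
the $\delta$-fixed rational points of $\eta$, $\eta^*$ for which $w\ne0$. In
particular, $\Est({\cal M})$ does not depend on $\Sigma$, $N$ or $f$.
\end{theo}

\begin{proof}
We first check that $f_\pi$ is nondegenerate. Let $n=n(\pi)$. Every nonzero face of
$K^\gamma\cap n^\perp$ has the form $\theta^\gamma$ for a $\gamma$-stable face
$\theta$ of $K\cap n^\perp$. For $m\in K$ we have ${\rm pr}_\gamma m\in\theta$ if and
only if $m\in\theta$. Hence the part of $f_\pi$ supported in $\theta^\gamma$ is the
restriction of $f_\theta$. The function $f_\theta$ is invariant under the map
$x\mapsto\pi x-n$. At a fixed point of this map, $df_\theta$ is therefore a nonzero
$\gamma$-invariant covector, and so it is nonzero on $N_\C^\gamma$.

Thus \ref{hyp} applies to $(T_\pi,f_\pi,\rho)$, with $M_1=(N^\gamma)^*$ and
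$\omega(m)=\e(\la m,t(\rho)\ra)$. The degrees are integral by \ref{model}(i),(ii).
Substitute the result into \ref{loops}. If $\Gamma_\pi$ is the image of $Z(\pi)$ in
$\Gamma$, the conjugacy class of $\pi$ consists of $|\Gamma|/|\Gamma_\pi|$ classes
under $\Lambda$. Therefore
\[\sum_{[\pi]}\frac1{|H_\pi|}\sum_{\rho\in H_\pi}
=\frac1{|\Gamma|}\sum_{\gamma\delta=\delta\gamma}\ \sum_n\
\sum_{\pi\in S(\gamma,n)/\Lambda}\ \mean_\rho,\]
with the last mean as in \ref{w}. This produces $w(\gamma,\delta;m,n)$. The condition
$m\in M_1$ may be dropped, since for other $m$ the mean over $N^\gamma$ vanishes. Only
finitely many pairs $(m,n)$ of bounded degrees occur, so all rearrangements are valid
in $\C[u^{\pm1}]((v^{-1}))$.
\end{proof}

\section{Mirror duality for $\Est$}

\begin{theo}\label{cones}
Let ${\cal M}=(\Pi,N,\alpha,f)$ and ${\cal M}'=(\Pi',M',\alpha',f')$ be models on $C$
and $K$ such that $(\Pi,\alpha)$ and $(\Pi',\alpha')$ are dual. Then
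\[\Est({\cal M};u,v)=(-u)^{D-2r}\Est({\cal M}';u^{-1},v).\]
\end{theo}

\begin{proof}
We compare the term $(\gamma,\delta,\eta,m,n)$ in \ref{formula} for $\cal M$ with the
term $(\gamma,\delta,\eta^*,n,m)$ for ${\cal M}'$. The substitution $u\mapsto u^{-1}$
exchanges $u/v$ and $1/(uv)$, so the factors $\Psi$ agree. The remaining powers of $v$
are the same. The powers of $u$ agree because
\[D-2r-\Bigl(\frac{D-D_\gamma}2-r+\dim\eta\Bigr)=\frac{D-D_\gamma}2-r+\dim\eta^*.\]
Since $\det\gamma=1$, the number $D-D_\gamma$ is even, and hence
\[(-1)^{|\eta|+|\eta^*|}=(-1)^{D_\gamma}\det(\delta\mid N_\R^\gamma)
=(-1)^D\det(\delta\mid N_\R^\gamma).\]
By \ref{recip} this gives $(-1)^D(-1)^{|\eta|}w'=(-1)^{|\eta^*|}w$, as required.
\end{proof}

It remains to supply the function $f'$.

\begin{prop}\label{potential}
Let ${\cal M}=(\Pi,N,\alpha,f)$ be a model on $C$, and let $\Pi'$, $M'$, $\alpha'$ be
as in {\rm\ref{exist}}.

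{\rm (i)} If $f'$ is a $\Gamma$-invariant Laurent polynomial of degree $1$ with
exponents in $C\cap N$ which is nondegenerate for $C$, then $(\Pi',M',\alpha',f')$ is a
model on $K$.

{\rm (ii)} Such an $f'$ exists if $C$ has a $\Gamma$-invariant projective simplicial
subdivision whose generators $n_j\in N$ all have degree $1$.
\end{prop}

\begin{proof}
(i) We have $m_0\in M'$ by \ref{model}(i). Since $\Pi'\subset N^*\rtimes\Gamma$ and
$n_0\in N$, the translation parts of $\Pi'$ have integral degree and do not change
$f'$.

(ii) By averaging, choose a $\Gamma$-invariant integral strictly convex function
$\psi$ on the subdivision. Put $f'=\sum_jz^{\psi(n_j)}X^{n_j}$. Suppose that for some
nonzero face $\tau$ of $C$ the polynomial $f'_\tau$ has a critical point for infinitely
many $z$. Then it has one over the field of Puiseux series in $z$, and at this point
$\sum_{n_j\in\tau}z^{\psi(n_j)}X^{n_j}\,n_j=0$. By strict convexity, the terms of least
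valuation belong to the generators of a single cone of the subdivision. These are
linearly independent, a contradiction. So $f'$ is nondegenerate for general $z$.
\end{proof}

\section{Complete intersections}

From now on $M$ and $N$ are dual lattices of rank $d$, and $\T=N_\C/N$. Let
$\Delta_i\subset M_\R$ and $\nabla_i\subset N_\R$ $(1\le i\le r)$ be dual
nef-partitions with nonzero parts, and put $\varphi_i(n)=-\min\la\Delta_i,n\ra$. The
cones
\[K=\sum_i\R_{\ge0}(\Delta_i\times e_i)\subset M_\R\oplus\R^r,\qquad
C=\sum_i\R_{\ge0}(\nabla_i\times e_i)\subset N_\R\oplus\R^r\]
are dual to each other \cite{borisov,bb3}. We take $m_0$ and $n_0$ equal to
$(0;1,\dots,1)$. Then $D=d+r$ and $D-2r=d-r$.

A system $f_1,\dots,f_r$ with Newton polyhedra $\Delta_i$ is called
{\em nondegenerate} if $f=\sum y_if_i$ is nondegenerate for $K$. This holds for general
coefficients. It implies that the complete intersection is transversal to the orbits
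of any toric variety whose fan refines the normal fan of $\Delta$.

Let $G$ be as in \ref{main}. The polyhedra $\Delta_i$ are distinct, so the permutation
of the equations depends only on the linear part. Hence $\Gamma$ acts on $N\oplus\Z^r$,
and $G$ acts on $\T\times(\C^*)^r$ preserving $f$. The volume form of $V$ is the
residue of $dx_1\wedge\cdots\wedge dx_d/(f_1\cdots f_r)$, and its invariance means that
$\Gamma\subset SL(N\oplus\Z^r)$. The group $\T/\T_{\rm tors}$ is a rational vector
space, so $H^1(G,\T/\T_{\rm tors})=0$. After moving the origin of $\T$ we may therefore
write $G=\Pi/N$ for a space group $\Pi$ in $N_\Q$. We obtain a model
\[{\cal M}=(\Z^r\rtimes\Pi,\ N\oplus\Z^r,\ \alpha,\ f)\]
on $C$.

Take a $\Gamma$-invariant simplicial refinement of the normal fan of $\Delta$, with
generators $n_j$, which is admissible for the numbers $a_j=\sum_i\varphi_i(n_j)$. Let
$\cal P$ be the quotient of its toric stack by $G$, and ${\cal V}\subset{\cal P}$ the
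complete intersection. The volume form of $\cal V$ has divisor $\sum(a_j-1)D_j$. We
define
\[\Est(V,G,\alpha;u,v)=\Est({\cal V},\alpha).\]
An invariant simplicial crepant refinement has all $a_j=1$, so it is admissible. This
definition and the next proposition apply without change when $N$ is replaced by a
$\Gamma$-stable sublattice of finite index, that is, to coverings of $V$ with the
pulled back volume form.

\begin{prop}\label{cayley}
One has $\Est(V,G,\alpha;u,v)=\Est({\cal M};u,v)$.
\end{prop}

\begin{proof}
The $f_i$ define a section of a vector bundle $\cal E$ of rank $r$ on $\cal P$, with
zero locus $\cal V$. The total space of ${\cal E}^*$ is the stack $\cal Y$ of an
admissible subdivision of $C$. Its generators are the vectors
$(n_j;\varphi_1(n_j),\dots,\varphi_r(n_j))$, of degrees $a_j$, and the vectors
$(0;e_i)$, of degree $1$.

Over a point $(x,g)$ of the inertia stack of $\cal P$, the inertia stack of $\cal Y$ has
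the fibre $({\cal E}_x^*)^g$. Let $k$ be its dimension. The function $f$ is a
$g$-invariant linear form on ${\cal E}^*_x$, so it vanishes on the fixed subspace exactly
when $x\in{\cal V}$. Outside $\cal V$, the loci $f=0$ and $f=1$ are affine bundles of the
same rank, and they cancel. Over $\cal V$ we get the factor $\LL^k$. There the tangent
space of $\cal Y$ is, as a representation of $g$, the sum of the tangent space of
$\cal V$ and ${\cal E}_x\oplus{\cal E}_x^*$. So the age increases by $r-k$. By
transversality the other factors in \ref{defE} are unchanged. Therefore
$\Est({\cal Y},\alpha,f)=\LL^r\Est({\cal V},\alpha)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} (i) Apply \ref{exist} to $\cal M$. The
lattice obtained is $M'\oplus\Z^r$, where $M'\subset M$ is dual to the lattice generated
by $t(\Pi)$. The dual space group contains $\Z^r$ and lies in
$(M\oplus\Z^r)\rtimes\Gamma$. So it equals $\Z^r\rtimes\Pi'$ for a space group
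$\Pi'\subset M\rtimes\Gamma$. Let $W'$ be the pullback of $W$ under the isogeny
$M_\C/M'\to M_\C/M$. The group $G'=\Pi'/M'$ acts on it and carries the cocycle $\alpha'$.
By \ref{potential}(i), the equations of $W$ complete these data to a model on $K$. Now
(\ref{duality}) follows from \ref{cones} and \ref{cayley}.

The denominator of the left side of (\ref{duality}) is a product of polynomials
$(uv)^a-1$. That of the right side is a homogeneous polynomial in $u,v$. They have no
common factor, so the left side is a polynomial. The same argument applies to $W'$.

(ii) A projective simplicial crepant refinement of the normal fan of $\Delta$ gives, as
in \ref{cayley}, a projective simplicial subdivision of $C$ with generators of degree
$1$. If the refinement is $\Gamma$-invariant, \ref{potential}(ii) applies. For $\Gamma=1$
one may take any $MPCP$-desingularization. \hfill$\Box$

\begin{rem}{\rm If $G=(G\cap\T)\rtimes\Gamma$, then $M'=\Lambda^*$. This lattice contains
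the exponents of the $f_i$, and in particular the vertices of the $\Delta_i$. So the
$\Delta_i$ and $\nabla_i$ are dual nef-partitions for the lattices $\Lambda^*$ and
$\Lambda$ as well, and $W'$ is a Batyrev--Borisov mirror of $V/(G\cap\T)$.}
\end{rem}

\section{Examples}

For groups of translations the construction has a short description, and no hypothesis
on the dual family is needed.

\begin{coro}\label{abelian}
Let $G\subset\T$ be a finite group preserving a nondegenerate system $f_1,\dots,f_r$. Let
$\alpha\in H^2(G,\C^*)$, and let $G_0$ be the radical of its alternating form
$\varepsilon$. Then {\rm(\ref{duality})} holds with $W'$ a Batyrev--Borisov mirror of
$V/G$, with $G'={\rm Hom}(G/G_0,\C^*)\cong G/G_0$, and with $\alpha'$ the class whose
alternating form is $\varepsilon^{-1}$.
\end{coro}

\begin{proof}
In \ref{exist} we have $G'=R^*/\Lambda^*$, and $\varepsilon$ identifies this group with
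$\Lambda/R=G/G_0$. If $\mu$ corresponds to $\nu$, then $U_\mu$ is proportional to
$U_\nu^{-1}$. The commutators of the $U_\mu$ are given by $(\varepsilon')^{-1}$, and those
of the $U_\nu^{-1}$ by $\varepsilon$.
\end{proof}

\begin{exam}{\sl The quintic with discrete torsion.}

{\rm Let $V$ be a general quintic $\sum X_i^5=\psi X_1\cdots X_5$, and let
\[G=\Bigl\{a\in(\Z/5)^5\Bigm|\sum a_i=0\Bigr\}\Big/\la(1,1,1,1,1)\ra.\]
Without discrete torsion the orbifold has $(h^{1,1},h^{2,1})=(101,1)$. Take $\alpha$ with
radical generated by $a=(0,0,0,1,4)$. There are ten orbits of points with stabilizer
$(\Z/5)^2$, and $\alpha$ is trivial on exactly three of these stabilizers. Each of the
three contributes $6$ to $h^{1,1}$, and the curve fixed by the radical contributes $4$.
Each of the other seven lowers the Euler number by $24$. Hence $h^{1,1}=1+18+4=23$, the
Euler number is $32$, and $h^{2,1}=7$. By \ref{abelian}, a mirror is a quintic of the same
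pencil with the group $a^\perp\cong(\Z/5)^2$ and nontrivial discrete torsion. Its Hodge
numbers are $(7,23)$.}
\end{exam}

\begin{exam}\label{tetra}{\sl A free quotient whose mirror has discrete torsion.}

{\rm Let $\Delta=[-1,1]^4$, so that ${\bf P}_\Delta=({\bf P}^1)^4$. Consider the two
involutions
\[g_\pm(X_1,X_2,X_3,X_4)=(\pm X_1,\pm X_2,X_3^{-1},X_4^{-1}).\]
For either sign a general invariant polynomial is nondegenerate. Indeed, a face which is
not stable is disjoint from its image, and a stable face contains an invariant monomial,
so Bertini's theorem applies to every face. Let $V_\pm$ be the corresponding threefolds.
They have Hodge numbers $(4,68)$. The involution $g_-$ acts freely, and the quotient has
Hodge numbers $(4,36)$. The involution $g_+$ fixes four elliptic curves, and the orbifold
has Hodge numbers $(8,40)$.

The two groups have the same $\Gamma\cong\Z/2$. The mirror of $[V_+/g_+]$ is
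$[W/\Gamma]$. For $g_-$ we get $M'=\{m\mid m_1+m_2\in2\Z\}$ and
$G'=M/M'\times\Gamma\cong(\Z/2)^2$. The class $\alpha'$ is that of $\wp$, which is the
nontrivial class. Thus $(W',G',\alpha')$ has Hodge numbers $(36,4)$. By \ref{formula}, the
same orbifold without discrete torsion has the Hodge numbers $(40,8)$ of $[W/\Gamma]$. So
the mirror records the translation part of $g_-$ entirely in its discrete torsion.}
\end{exam}

\begin{rem}\label{rigid}{\rm It is not enough in \ref{main} that $G$ permutes the
hypersurfaces $f_i=0$. Let $V\subset({\bf P}^2)^3$ be the product of three Fermat cubics,
and let $\Z/3$ multiply the first coordinate of each plane by $\e(1/3)$. It preserves the
volume form, but multiplies each $f_i$ by a nontrivial scalar. The quotient is the
well-known rigid orbifold with Hodge numbers $(36,0)$. It is not mirror to any projective
orbifold, with or without discrete torsion, because the untwisted sector of such an orbifold
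contains an ample class. Letting $\Z/3$ rescale the variables $y_i$, we still obtain a model
on $C$, and \ref{cones} and \ref{potential} provide a mirror model on $K$.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{baraglia} D. Baraglia, {\em Topological T-duality for torus bundles with
monodromy}, Rev. Math. Phys. {\bf 27} (2015).

\bibitem{batyrev} V.V. Batyrev, {\em Non-Archimedean integrals and stringy Euler numbers
of log-terminal pairs}, J. Eur. Math. Soc. {\bf 1} (1999), 5--33.

\bibitem{bb1} V.V. Batyrev, L.A. Borisov, {\em On Calabi-Yau complete intersections in
toric varieties}, alg-geom/9412017.

\bibitem{bb2} V.V. Batyrev, L.A. Borisov, {\em Mirror duality and string-theoretic Hodge
numbers}, Invent. Math. {\bf 126} (1996), 183--203.

\bibitem{bb3} V.V. Batyrev, L.A. Borisov, {\em Dual cones and mirror symmetry for
generalized Calabi-Yau manifolds}, alg-geom/9402002.

\bibitem{borisov} L.A. Borisov, {\em Towards the mirror symmetry for Calabi-Yau complete
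intersections in Gorenstein toric Fano varieties}, alg-geom/9310001.

\bibitem{bm} L.A. Borisov, A.R. Mavlyutov, {\em String cohomology of Calabi-Yau
hypersurfaces via mirror symmetry}, Adv. Math. {\bf 180} (2003), 355--390.

\bibitem{bs} U. Bunke, T. Schick, {\em On the topology of T-duality}, Rev. Math. Phys.
{\bf 17} (2005), 77--112.

\bibitem{chs} J.-L. Colliot-Th\'el\`ene, D. Harari, A.N. Skorobogatov,
{\em Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann)},
Expo. Math. {\bf 23} (2005), 161--170.

\bibitem{dk} V.I. Danilov, A.G. Khovanskii, {\em Newton polyhedra and an algorithm for
computing Hodge--Deligne numbers}, Math. USSR Izv. {\bf 29} (1987), 279--298.

\bibitem{dijkgraaf} R. Dijkgraaf, {\em Discrete torsion and symmetric products},
hep-th/9912101.

\bibitem{eg} W. Ebeling, S.M. Gusein-Zade, {\em A version of the
Berglund--H\"ubsch--Henningson duality with non-abelian groups}, Int. Math. Res. Not.
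(2021).

\bibitem{hl} A. Harder, S. Lee, {\em Irregular Hodge numbers of stacky Clarke mirror
pairs}, arXiv:2408.09016.

\bibitem{ht} T. Hausel, M. Thaddeus, {\em Mirror symmetry, Langlands duality, and the
Hitchin system}, Invent. Math. {\bf 153} (2003), 197--229.

\bibitem{isaacs} I.M. Isaacs, {\em Character Theory of Finite Groups}, Academic Press,
1976.

\bibitem{ks} M. Kreuzer, H. Skarke, {\em Orbifolds with discrete torsion and mirror
symmetry}, Phys. Lett. B {\bf 357} (1995), 81--88.

\bibitem{proudfoot} N. Proudfoot, {\em The algebraic geometry of Kazhdan--Lusztig--Stanley
polynomials}, EMS Surv. Math. Sci. {\bf 5} (2018), 99--127.

\bibitem{ruan} Y. Ruan, {\em Discrete torsion and twisted orbifold cohomology},
J. Symplectic Geom. {\bf 2} (2003), 1--24.

\bibitem{stapledon} A. Stapledon, {\em New mirror pairs of Calabi-Yau orbifolds},
Adv. Math. {\bf 230} (2012), 1557--1596.

\bibitem{vw} C. Vafa, E. Witten, {\em On orbifolds with discrete torsion}, J. Geom. Phys.
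{\bf 15} (1995), 189--214.

\end{thebibliography}
\end{document}
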